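\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}
{\large\bf Nonreal Zeros and Log-concavity of\\
Restricted Eulerian Polynomials of Type $D$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
A restricted Eulerian polynomial of a finite Coxeter group counts by descents the elements whose descent set lies in a given set $T$. It is the $h$-polynomial of a rank-selected Coxeter complex. Such polynomials are real-rooted when $T$ is the whole generating set, by work of Brenti and of Savage and Visontai, and for every $T$ in types $A$ and $B$, by work of Athanasiadis, Douvropoulos, and Kalampogia-Evangelinou. We show that the common generalization of these results is false. There is a counterexample of degree five in $D_{25}$, and for large $n$ a positive proportion of all sets $T$ give counterexamples in $D_n$. We determine exactly which intersections of $T$ with the subdiagram $D_4$ force real-rootedness.

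We also prove that no restricted Eulerian polynomial of type $D$ vanishes in the sector $|\arg x|<2\pi/3$. Hence the restricted Eulerian polynomials of all classical Weyl groups are log-concave and unimodal.

\medskip
\noindent\emph{AMS Classification 2020:} Primary 05A15, 26C10; Secondary 05A20, 05E45, 20F55.

\section{Introduction}

Let $W$ be a finite Coxeter group with simple reflections $s_i$ and length function $\ell$. For $\sigma\in W$, let
$$\Des\sigma=\{i:\ell(\sigma s_i)<\ell(\sigma)\}$$
and $\des\sigma=|\Des\sigma|$. Given a set $T$ of indices, the \emph{restricted Eulerian polynomial} of $W$ is
\begin{align*}
W^T(x)=\sum_{\sigma\in W,\ \Des\sigma\subseteq T}x^{\des\sigma}.
\end{align*}
The sum runs over the minimal coset representatives of the parabolic subgroup generated by $\{s_i:i\notin T\}$, so these are the descent polynomials of the parabolic quotients of $W$. They are also the $h$-polynomials of the rank-selected subcomplexes of the Coxeter complex, see \cite{Bjorner}. Taking all indices in $T$ gives the Eulerian polynomial $W(x)$.

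Frobenius proved that the Eulerian polynomials of type $A$ have only real zeros. Brenti \cite{Brenti} established this for type $B$ and the exceptional groups, and conjectured it for type $D$. Savage and Visontai \cite{SV} proved the conjecture, so that $W(x)$ is real-rooted for every finite Coxeter group.

More recently, Athanasiadis, Douvropoulos, and Kalampogia-Evangelinou \cite{ADK} extended Frobenius' theorem in another direction. They showed that every rank-selected subposet of a Cohen--Macaulay simplicial poset has a real-rooted chain polynomial. For the faces of the simplex and of the cross-polytope, this says that $W^T(x)$ is real-rooted for every $T$ in types $A$ and $B$. In particular, its coefficients are log-concave and unimodal. The two extensions leave the following question.

\begin{ques}\label{ques}
Is $W^T(x)$ real-rooted for every finite Coxeter group $W$ and every set $T$?
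\end{ques}

The polynomial $W^T(x)$ is multiplicative over irreducible components, and the dihedral case is immediate. Thus type $D$ is the only infinite family at issue. We realize $D_n$ as the group of signed permutations $\sigma=(\sigma_1,\dots,\sigma_n)$ with an even number of negative entries. Then $0$ is a descent if $\sigma_1+\sigma_2<0$, and $i\in\{1,\dots,n-1\}$ is a descent if $\sigma_i>\sigma_{i+1}$, see \cite[Section 8.2]{BB}. The nodes $0,1,2,3$ form the subdiagram $D_4$.

In this paper we answer Question \ref{ques} in the negative, and we locate the failure at the fork of the diagram.

\begin{thm}\label{thm-main}
Let $J\subseteq\{0,1,2,3\}$, and consider the sets $T\subseteq\{0,\dots,n-1\}$ with $T\cap\{0,1,2,3\}=J$.
\begin{itemize}
\item[(1)] If $J$ is not one of $\{0,1\}$, $\{0,1,2\}$, $\{0,1,3\}$, then $D_n^T(x)$ is real-rooted for all $n\ge4$ and all such $T$.
\item[(2)] If $J$ is one of these three sets, then there is a constant $c>0$ such that, for all sufficiently large $n$, the polynomial $D_n^T(x)$ has nonreal zeros for at least $c\,2^n$ such sets $T$.
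\end{itemize}
An explicit example with nonreal zeros is $n=25$ and $T=\{0,1,2,22,23\}$.
\end{thm}

Our second result shows that the best known consequences of real-rootedness nevertheless hold without exception.

\begin{thm}\label{thm-sector}
For all $n\ge2$ and all $T$, the polynomial $D_n^T(x)$ has no zero with $|\arg x|<2\pi/3$. Consequently, if every irreducible component of $W$ has type $A$, $B$ or $D$, then the coefficients of $W^T(x)$ are log-concave and unimodal for every $T$.
\end{thm}

Both proofs cut the Coxeter diagram into a part containing the fork and a path. The path contributes a mutually interlacing family of polynomials, whatever $T$ is. When the first part does so as well, we obtain real-rootedness. For the three exceptional sets $J$, one zero of the first family moves in the direction opposite to that required by interlacing. A long run of forced ascents isolates this zero, and its interaction with the remaining zeros produces a nonreal pair. For Theorem \ref{thm-sector}, we show that the failure of interlacing, measured as an angle, is small enough throughout the sector.

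Section \ref{sec-tools} sets up the cutting formula and proves part (1) of Theorem \ref{thm-main}. Section \ref{sec-nonreal} contains the explicit example and the proof of part (2). Theorem \ref{thm-sector} is proved in Section \ref{sec-sector}.

\section{Integral transformations preserving interlacing}\label{sec-tools}

In this section we express $D_n^T(x)$ as an integral and describe how interlacing propagates along the path.

Let $f$ and $g$ be nonzero real-rooted polynomials with nonnegative coefficients, with zeros $u_1\ge u_2\ge\cdots$ and $v_1\ge v_2\ge\cdots$ respectively. We write $g\preceq f$ if $\deg f-\deg g\in\{0,1\}$ and $u_1\ge v_1\ge u_2\ge v_2\ge\cdots$. Following Fisk \cite{Fisk}, a sequence $(f_0,\dots,f_k)$ is \emph{mutually interlacing} if $f_i\preceq f_j$ for all $i<j$.

We shall use interlacing one point at a time. Whenever arguments are discussed, $x$ is a point of the open upper half-plane and
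$$\theta=\arg x\in(0,\pi).$$
As $r$ runs from $-\infty$ to $0$, the angle $\arg(x-r)$ increases from $0$ to $\theta$. With $\arg f(x)=\sum_i\arg(x-u_i)$, it follows that
\begin{align}\label{eq-arg}
g\preceq f\quad\Longrightarrow\quad 0\le\arg f(x)-\arg g(x)\le\theta .
\end{align}
We also use the following fact. If a function $h$ takes its values in a closed sector with vertex $0$ and opening $\alpha<\pi$, then
\begin{align}\label{eq-cone}
\Big|\int h\,d\mu\Big|\ge\cos(\alpha/2)\int|h|\,d\mu
\end{align}
for every positive measure $\mu$. This is seen by projecting onto the bisector.

\medskip
As in \cite{ELR}, we replace permutations by points of a cube. Define the descents of a real vector $(y_1,\dots,y_n)$ by the type $D$ rule. Put $\kappa_i=x$ if $i\in T$ and $\kappa_i=0$ otherwise, and give a vector the weight $\prod\kappa_i$, the product being over its descents. Up to a null set, $[-1,1]^n$ is divided into $2^nn!$ cells of volume $1/n!$, one for each signed permutation. Changing the sign of the entry $\pm1$ of a signed permutation does not change its descents. Hence $D_n^T(x)$ is $n!/2$ times the integral of the weight over $[-1,1]^n$.

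For $2\le j\le n$, fix $y_j=y$. Let $K_j(y)$ be the integral over $y_1,\dots,y_{j-1}$ of the weight coming from the nodes $0,\dots,j-1$. Let $G_j(y)$ be the integral over $y_{j+1},\dots,y_n$ of the weight coming from the nodes $j,\dots,n-1$. Both are polynomials in $x$ with nonnegative coefficients, and
\begin{align}\label{eq-cut}
D_n^T(x)=\frac{n!}{2}\int_{-1}^1K_j(y)G_j(y)\,dy .
\end{align}
They are determined by $G_n=1$, by
\begin{align}\label{eq-K2}
K_2(y)=(\kappa_0+\kappa_1)(1-|y|)+
\begin{cases}2y,&y\ge0,\\ 2\kappa_0\kappa_1|y|,&y\le0,\end{cases}
\end{align}
and by the recurrence relations
\begin{align}
K_{j+1}(y)&=\int_{-1}^yK_j(z)\,dz+\kappa_j\int_y^1K_j(z)\,dz,\label{eq-Krec}\\
G_j(y)&=\int_y^1G_{j+1}(z)\,dz+\kappa_j\int_{-1}^yG_{j+1}(z)\,dz.\label{eq-Grec}
\end{align}

Call a continuous function $G:[-1,1]\to\mathbb{C}$ \emph{ordered} if it has no zero in $(-1,1)$ and a continuous argument $\gamma$ of $G$ satisfies
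$$0\le\gamma(y')-\gamma(y)\le\theta\qquad\mbox{for }-1<y<y'<1.$$
The next lemma is a continuous, pointwise form of the principle that such summations preserve mutual interlacing, see Savage and Visontai \cite{SV} and Fisk \cite{Fisk}.

\begin{lem}\label{lem-ordered}
For every $T$ and every $j$, the function $G_j$ is ordered.
\end{lem}

\begin{proof}
The function $G_n=1$ is ordered. Suppose that $G$ is ordered with argument $\gamma$, and let
$$H(y)=\int_y^1G+\kappa\int_{-1}^yG,\qquad \kappa\in\{0,x\}.$$
Fix $y\in(-1,1)$. The numbers $G(z)/G(y)$ for $z>y$ and $xG(z)/G(y)$ for $z<y$ have arguments in $[0,\theta]$. So $H(y)\ne0$, and $H$ has a continuous argument $\eta$ with $\gamma\le\eta\le\gamma+\theta$. Now $H'=(\kappa-1)G$, and $\kappa-1$ has argument in $[\theta,\pi]$. Therefore $\eta'=\im(H'/H)\ge0$.

If $\kappa=0$, then $\gamma(y)\le\eta(y)\le\sup\gamma$, so $\eta$ increases by at most $\theta$. If $\kappa=x$, then $H(1)=xH(-1)\neq0$. The total increase of $\eta$ is then congruent to $\theta$ modulo $2\pi$ and lies in $[0,2\theta]$, so it equals $\theta$. Thus $H$ is ordered, and the lemma follows from \eqref{eq-Grec} by induction.
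\end{proof}

To handle $K_j$ for small $j$, we use the notation
$$\langle f_0,\dots,f_k\rangle(u)=\sum_{i=0}^k\binom ki u^{k-i}(1-u)^if_i .$$

\begin{lem}\label{lem-bern}
Let $f_0,\dots,f_k$ be nonzero complex numbers with arguments $\phi_0\le\dots\le\phi_k<\phi_0+\pi$. Then $\langle f_0,\dots,f_k\rangle(u)$ does not vanish on $[0,1]$, and its argument decreases weakly from $\phi_k$ to $\phi_0$.
\end{lem}

\begin{proof}
The values are nonzero and have arguments in $[\phi_0,\phi_k]$. For $0<u<1$, put $r=(1-u)/u$, $b_i=\binom ki f_i$ and $B(r)=\sum_ib_ir^i$. Then
$$\im\big(B'(r)\overline{B(r)}\big)=\sum_{i>j}(i-j)\,r^{i+j-1}\im(b_i\overline{b_j})\ge0 .$$
So the argument is nondecreasing in $r$, and hence nonincreasing in $u$.
\end{proof}

When $0,1\in T$, the functions $K_j$ have a closed form up to the next element of $T$. Write $y_+=\max(y,0)$, and for $j\ge1$ let
\begin{align}\label{eq-I}
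I_j(y)=jx^2(1+y)^{j-1}+x(1-x)(1+y)^j+(1-x)^2y_+^j .
\end{align}
By \eqref{eq-K2} we have $K_2=2I_1$, and $I_j(y)=j\int_{-1}^yI_{j-1}$ for $j\ge2$. In particular, $I_j(y)$ has nonnegative coefficients as a polynomial in $x$. For $t\ge2$, put
\begin{align}
Q_t(x)&=I_t(1)=1+(2^t-2)x+\big((t-2)2^{t-1}+1\big)x^2,\label{eq-Q}\\
\Phi_t(y)&=xQ_t(x)+(1-x)I_t(y)=I_t(y)+tx\int_y^1I_{t-1}(z)\,dz.\label{eq-Phi}
\end{align}
From \eqref{eq-Krec} we get $Q_t(x)=D_t^{\{0,1\}}(x)$ and
\begin{align}\label{eq-KPhi}
K_{t+1}=\frac{2}{t!}\,\Phi_t\qquad\mbox{if }\ T\cap\{0,\dots,t\}=\{0,1,t\}.
\end{align}
The discriminant of $Q_t$ is $2^{t+1}(2^{t-1}-t)$. So $Q_t$ has only negative real zeros, and they are distinct for $t\ge3$. For $t=2$, we have
\begin{align}\label{eq-Phi2}
\Phi_2(y)=\begin{cases}
\big\langle(1+x)^2,\ x(3+x),\ 2x(1+x)\big\rangle(y),&y\ge0,\\[3pt]
\big\langle2x(1+x),\ x(1+3x),\ x(1+x)^2\big\rangle(1+y),&y\le0.
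\end{cases}
\end{align}

We can now prove part (1) of Theorem \ref{thm-main}, which we restate as follows.

\begin{prop}\label{prop-real}
If $\{0,1\}\not\subseteq T$ or $\{0,1,2,3\}\subseteq T$, then $D_n^T(x)$ is real-rooted.
\end{prop}

\begin{proof}
It suffices to find $j$ such that $K_j$ is not identically zero and its argument, where defined, is nonincreasing and varies by at most $\theta$. Indeed, by Lemma \ref{lem-ordered}, the values of $K_jG_j$ then lie in a sector of opening $\theta$. By \eqref{eq-cone} and \eqref{eq-cut}, the polynomial $D_n^T$ has no zero in the upper half-plane.

If $\{0,1\}\not\subseteq T$, then $\kappa_0\kappa_1=0$, and \eqref{eq-K2} shows that $j=2$ will do.

If $\{0,1,2,3\}\subseteq T$, then \eqref{eq-Krec} and \eqref{eq-Phi2} give
$$3K_4(y)=\begin{cases}
\langle R_0,R_1,R_2,R_3\rangle(y),&y\ge0,\\
\langle R_3,R_4,R_5,R_6\rangle(1+y),&y\le0,
\end{cases}$$
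where $R_6=xR_0$ and the other polynomials, with their zeros, are
$$\begin{array}{ll}
R_0=1+11x+11x^2+x^3,&\quad -1,\ -5\pm2\sqrt6,\\[2pt]
R_1=10x+12x^2+2x^3,&\quad 0,\ -1,\ -5,\\[2pt]
R_2=7x+14x^2+3x^3,&\quad 0,\ (-7\pm2\sqrt7)/3,\\[2pt]
R_3=5x+14x^2+5x^3,&\quad 0,\ (-7\pm2\sqrt6)/5,\\[2pt]
R_4=3x+14x^2+7x^3,&\quad 0,\ (-7\pm2\sqrt7)/7,\\[2pt]
R_5=2x+12x^2+10x^3,&\quad 0,\ -1/5,\ -1.
\end{array}$$
The list shows that $(R_0,\dots,R_6)$ is mutually interlacing. This is the initial case found by Savage and Visontai \cite{SV}, see also \cite{YZ}. By \eqref{eq-arg} and Lemma \ref{lem-bern}, the argument of $K_4$ decreases weakly from $\arg R_0+\theta$ to $\arg R_0$. So $j=4$ will do.
\end{proof}

\section{The polynomials with nonreal zeros}\label{sec-nonreal}

This section is devoted to part (2) of Theorem \ref{thm-main}. We first find one counterexample for each of the three sets $J$, and then show that any counterexample generates a positive proportion of them.

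\begin{prop}\label{prop-25}
For $T=\{0,1,2,22,23\}$, the polynomial $D_{25}^T(x)$ has nonreal zeros.
\end{prop}

\begin{proof}
Let $\alpha(S)$ be the number of elements with descent set contained in $S$. It is the index of the subgroup generated by $\{s_i:i\notin S\}$. By the binomial theorem,
$$D_n^T(x)=(1-x)^{|T|}f\Big(\frac{x}{1-x}\Big),\qquad\mbox{where } f(\xi)=\sum_{S\subseteq T}\alpha(S)\,\xi^{|S|}.$$
So it is enough to show that $f$ has nonreal zeros.

In $D_m$, the subsets of $\{0,1,2\}$ give the indices
\begin{gather*}
\alpha(\{0\})=\alpha(\{1\})=2^{m-1},\qquad \alpha(\{0,1\})=2^{m-1}m,\\
\alpha(S\cup\{2\})=2^{m-3+|S|}\,m(m-1)\qquad\mbox{for }S\subseteq\{0,1\}.
\end{gather*}
Their generating polynomial is
$$p_m(\xi)=1+2^{m-3}\xi\big(m(m-1)(1+2\xi)^2+4m\xi+8\big).$$
Deleting the node $23$, the node $22$, or both from the diagram $D_{25}$ leaves $D_{23}\times A_1$, $D_{22}\times A_2$ and $D_{22}\times A_1$. These subgroups have index $1200$, $18400$ and $55200$. Hence
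\begin{align*}
f(\xi)&=p_{25}(\xi)+1200\,\xi\,p_{23}(\xi)+18400\,\xi(1+3\xi)\,p_{22}(\xi)\\
&=1+19600\,\xi+55200\,\xi^2+2^{24}g(\xi),
\end{align*}
where
$$g(\xi)=152\,\xi+309425\,\xi^2+2083250\,\xi^3+4554000\,\xi^4+3187800\,\xi^5 .$$
At $\xi=-3/8$ we have
$$g=14.136474609375,\qquad g'=1544.919921875,\qquad g''=254279.6875 .$$
At the same point, $1+19600\xi+55200\xi^2$ and its first two derivatives equal $413.5$, $-21800$ and $110400$. Therefore
$$2^{-48}\big(f'^2-ff''\big)(-3/8)<1545^2-14\cdot254000<0 .$$
A real-rooted polynomial satisfies Laguerre's inequality $f'^2-ff''\ge0$ on the real line. So $f$ is not real-rooted.
\end{proof}

The nonreal zeros of this polynomial are close to $-0.62\pm0.02i$.

For the remaining arguments we rewrite \eqref{eq-cut} across a run of forced ascents. Suppose that $m,L\ge2$, that $m+L\le n$, and that none of $m+1,\dots,m+L-1$ lies in $T$. Then
$$G_{m+1}(y)=\frac1{(L-2)!}\int_y^1(z-y)^{L-2}G_{m+L}(z)\,dz .$$
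Let $U$ and $V$ be the minimum and the maximum of $L$ independent uniform variables on $[0,1]$. Formula \eqref{eq-cut} becomes
\begin{align}\label{eq-run}
D_n^T(x)=\frac{2^{L-1}n!}{L!}\ \E\big[K_{m+1}(2U-1)\,G_{m+L}(2V-1)\big].
\end{align}
We may write $U=ZV$, where $Z$ is independent of $V$ and is distributed as the minimum of $L-1$ uniform variables. Thus
\begin{align}\label{eq-mom}
\E Z^j=\frac{j!}{L(L+1)\cdots(L+j-1)},\qquad
\E(1-V)^j=\frac{j!}{(L+1)\cdots(L+j)} .
\end{align}

If all the nodes after the run are in $T$, then $G_{m+L}$ has a simple limit. We find it by diagonalizing the integral operator, in the manner of \cite{EKP}.

\begin{lem}\label{lem-limit}
Suppose that $j,\dots,n-1\in T$. Put $N=n-j$, and let $\lambda=\log x$ with $\im\lambda=\theta$. As $N\to\infty$,
$$\frac{x\,\lambda^{N+1}}{2^N(x-1)^{N+1}}\ G_j(2v-1)\longrightarrow e^{\lambda v},$$
uniformly for $v\in[0,1]$ and for $x$ in compact subsets of the upper half-plane.
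\end{lem}

\begin{proof}
Write $y=2v-1$ and $\lambda_k=\lambda+2\pi ik$ for $k\in\mathbb{Z}$. The operator \eqref{eq-Grec} with $\kappa_j=x$ is bounded on $L^2[-1,1]$, and it multiplies $e^{\lambda_kv}$ by $2(x-1)/\lambda_k$. The Fourier series of $e^{-\lambda v}$ gives $1=(1-1/x)\sum_ke^{\lambda_kv}/\lambda_k$ in $L^2$. So, for $N\ge1$, the expression in the lemma equals
$$\sum_{k\in\mathbb{Z}}(\lambda/\lambda_k)^{N+1}e^{\lambda_kv}.$$
Since $0<\im\lambda<\pi$, we have $|\lambda_k|>|\lambda|$ for $k\ne0$. Hence only the term $k=0$ survives in the limit, with the stated uniformity.
\end{proof}

We now detect nonreal zeros through a limit function and Hurwitz's theorem, a device also used by Br\"and\'en \cite{Branden} for labeled posets.

\begin{prop}\label{prop-t}
Let $t\ge3$. For every sufficiently large $L$ there is $n_0$ such that, for all $n\ge n_0$ and
$$T=\{0,1,t\}\cup\{t+L,\dots,n-1\},$$
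the polynomial $D_n^T(x)$ has nonreal zeros.
\end{prop}

\begin{proof}
By \eqref{eq-KPhi}, \eqref{eq-run} and Lemma \ref{lem-limit}, the polynomials $D_n^T(x)$, multiplied by nowhere vanishing analytic functions, converge locally uniformly in the upper half-plane to
$$A_L(x)=\E\big[\Phi_t(2U-1)\,e^{\lambda V}\big]$$
as $n\to\infty$. By Hurwitz's theorem, it suffices to show that $A_L$ has an isolated zero in the upper half-plane when $L$ is large.

Let $x_0<0$ be the larger zero of $Q_t$, so that $Q_t'(x_0)>0$. Choose a closed disc $\Delta$ centered at $x_0$ which contains neither $0$ nor the other zero. Continue $\lambda$, and with it $A_L$, analytically from the upper half-plane to $\Delta$. Then $\lambda(x_0)=\log|x_0|+i\pi$. The estimates below are for $L\to\infty$ and are uniform on $\Delta$.

By \eqref{eq-I} and \eqref{eq-Phi},
\begin{align*}
\frac{\Phi_t(2U-1)}{x}={}&Q_t(x)+t2^{t-1}x(1-x)U^{t-1}+2^t(1-x)^2U^t\\
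&+\frac{(1-x)^3}{x}(2U-1)_+^t .
\end{align*}
The last term is nonzero with probability only $2^{-L}$. For the other terms, we use
\begin{align*}
V^j&=1-j(1-V)+O\big((1-V)^2\big),\\
e^{\lambda V}&=x\Big(1-\lambda(1-V)+O\big((1-V)^2\big)\Big).
\end{align*}
By \eqref{eq-mom}, the variance of $V$ is $L^{-2}+O(L^{-3})$, and $\E(1-V)^k=O(L^{-k})$. Hence $\E e^{\lambda V}=x+O(L^{-1})$ and
$$\E[V^je^{\lambda V}]-\E V^j\,\E e^{\lambda V}=jx\lambda L^{-2}+O(L^{-3}).$$
Multiplying by $\E Z^j/\E e^{\lambda V}$, we obtain
$$\frac{\E[U^je^{\lambda V}]}{\E e^{\lambda V}}=\E U^j+j\cdot j!\,\lambda L^{-j-2}+O(L^{-j-3}).$$
Therefore
\begin{align}\label{eq-amp}
\frac{A_L(x)}{x\,\E e^{\lambda V}}=\rho_L(x)+L^{-t-1}\big(c_t\,x(1-x)\lambda+O(L^{-1})\big),
\end{align}
where $c_t=2^{t-1}(t-1)\,t!>0$ and
$$\rho_L(x)=Q_t(x)+t2^{t-1}x(1-x)\,\E U^{t-1}+2^t(1-x)^2\,\E U^t .$$

The quadratic $\rho_L$ has real coefficients and tends to $Q_t$. So for large $L$ it has a real zero $r_L$ with $r_L\to x_0$. By \eqref{eq-amp} and Hurwitz's theorem, $A_L$ has an isolated zero $x_L$ with $x_L\to x_0$. Write $\rho_L(x)=(x-r_L)\,l_L(x)$, so that $l_L(x_L)\to Q_t'(x_0)$. Evaluating \eqref{eq-amp} at $x_L$ gives
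$$L^{t+1}(x_L-r_L)\longrightarrow\frac{-c_t\,x_0(1-x_0)}{Q_t'(x_0)}\,\big(\log|x_0|+i\pi\big).$$
The fraction is positive and $r_L$ is real. Hence $\im x_L>0$ for all large $L$, as required.
\end{proof}

The next lemma says that a long run of forced ascents protects a nonreal zero from whatever follows the run.

\begin{lem}\label{lem-persist}
Suppose that $D_m^S(x)$ has a nonreal zero. Then there is $L$ such that $D_n^T(x)$ has a nonreal zero whenever $n\ge m+L$ and
$$T\cap\{0,\dots,m+L-1\}=S\cup\{m\}.$$
\end{lem}

\begin{proof}
The function $K=K_{m+1}$ depends only on $m$ and $S$, and $K(-1)=2xD_m^S(x)/m!$. Choose a closed disc $\Delta$ in the upper half-plane which contains a zero of $D_m^S$ and has none on its boundary. There are positive constants $\delta$, $\varepsilon$ and $C$ such that, for $x\in\partial\Delta$,
$$|K(-1)|\ge\delta,\qquad\cos(\theta/2)\ge\varepsilon,\qquad|K(y)-K(-1)|\le C(1+y).$$
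Take $L\ge2$ with $L>2C/(\delta\varepsilon)$, and write $G=G_{m+L}(2V-1)$. By Lemma \ref{lem-ordered} and \eqref{eq-cone}, the polynomial $\E G$ has no zero in $\Delta$, and $|\E G|\ge\varepsilon\,\E|G|$ on $\partial\Delta$. Since $U\le Z$ and $Z$ is independent of $V$, on $\partial\Delta$ we have
\begin{align*}
\big|\E[K(2U-1)G]-K(-1)\,\E G\big|
&\le2C\,\E Z\ \E|G|\\
&\le\frac{2C}{L\varepsilon}|\E G|<|K(-1)\,\E G| .
\end{align*}
By Rouch\'e's theorem and \eqref{eq-run}, the polynomial $D_n^T$ has a zero in $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (1) is Proposition \ref{prop-real}, and the explicit example is Proposition \ref{prop-25}. For each $J$ in part (2), there are $m\ge4$ and $S$ with $S\cap\{0,1,2,3\}=J$ such that $D_m^S(x)$ has a nonreal zero. For $J=\{0,1,2\}$ this follows from Proposition \ref{prop-25}. For $J=\{0,1,3\}$ and $J=\{0,1\}$ it follows from Proposition \ref{prop-t} with $t=3$ and $t=4$. Lemma \ref{lem-persist} then supplies $2^{n-m-L}$ suitable sets $T$ for every $n\ge m+L$.
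\end{proof}

\section{A zero-free sector and log-concavity}\label{sec-sector}

In this section we prove Theorem \ref{thm-sector}. The argument of $\Phi_t(y)$ need not be monotone in $y$, and our task is to bound its increase by $\theta/2$ when $\theta<2\pi/3$. We treat the intervals $[0,1]$ and $[-1,0]$ separately.

\begin{lem}\label{lem-right}
Let $t\ge3$, or let $t=2$ and $|x|\le1$. Then $\Phi_t$ does not vanish on $(0,1]$, and its argument is nonincreasing there.
\end{lem}

\begin{proof}
Let $t=2$ and $|x|\le1$. Then $\beta=\arg(1+x)$ is at most $\theta/2$. The three entries in the first line of \eqref{eq-Phi2} have arguments
$$2\beta\le\theta+\arg(3+x)\le\theta+\beta,$$
so Lemma \ref{lem-bern} applies. For $t=3$ and $y\ge0$, expanding \eqref{eq-Phi} gives
\begin{align*}
\Phi_3(y)=\big\langle&(1+x)(1+5x),\ x(1+x)(5+x),\\
&x(1+2x)(3+x),\ x(1+3x)(2+x)\big\rangle(y).
\end{align*}
The four entries are mutually interlacing, so \eqref{eq-arg} and Lemma \ref{lem-bern} apply.

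For $t\ge4$, we first show that
\begin{align}\label{eq-Iint}
I_j(z)\preceq I_j(y)\quad\mbox{and}\quad I_j(y)\preceq I_{j+1}(y)\qquad\mbox{for } j\ge3,\ 0<y<z\le1,
\end{align}
as polynomials in $x$. Put $p=y/(1+y)\in(0,1/2]$ and $\xi=x/(1-x)$. Then
$$I_j(y)=(1-x)^2(1+y)^jq_j(\xi),\qquad q_j(\xi)=j(1-p)\xi^2+\xi+p^j .$$
The real zeros of $q_j$ lie in $(-1,0)$, and $x\mapsto\xi$ maps $(-\infty,0)$ increasingly onto this interval. So we may compare the zeros of the $q_j$.

Since $q_j(-1/j)=p(p^{j-1}-1/j)<0$, the zeros of $q_j$ are real and satisfy $\xi_-<-1/j<\xi_+<0$. For $k\ge3$, the function $p^{(k-1)/2}(k-(k-1)p)$ increases on $(0,1/2]$, so it is at most $(k+1)2^{-(k+1)/2}\le1$ there. Taking $k=j$ and $k=j+1$, we get
$$q_j(-p^{(j-1)/2})\le0\qquad\mbox{and}\qquad q_j(-p^{j/2})\le0 .$$
Hence
\begin{align}\label{eq-sep}
\xi_+^2\le p^j\le p^{j-1}\le\xi_-^2 .
\end{align}
Now $\partial q_j/\partial p=j(p^{j-1}-\xi^2)$, which by \eqref{eq-sep} is nonnegative at $\xi_+$ and nonpositive at $\xi_-$. So both zeros are nonincreasing in $p$. As they stay on opposite sides of $-1/j$, the first relation in \eqref{eq-Iint} follows. Next, $q_{j+1}-q_j=(1-p)(\xi^2-p^j)$. By \eqref{eq-sep} we have $q_{j+1}(\xi_-)\ge0\ge q_{j+1}(\xi_+)$, which gives the second relation.

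Take $j=t-1$ in \eqref{eq-Iint}. By \eqref{eq-arg} and the second expression in \eqref{eq-Phi}, the quotient $\Phi_t(y)/I_{t-1}(y)$ is nonzero and has argument in $[0,\theta]$. Moreover, $\Phi_t'(y)=t(1-x)I_{t-1}(y)$, and $1-x$ has argument in $(\theta-\pi,0)$. Hence $\im(\Phi_t'/\Phi_t)\le0$.
\end{proof}

On $[-1,0]$ we need a criterion for two quadratics to have close arguments.

\begin{lem}\label{lem-quad}
Let $A=a_0+a_1x+a_2x^2$ and $B=b_0+b_1x+b_2x^2$ have positive coefficients, with $a_1^2>a_0a_2$ and $b_1^2>b_0b_2$. Put
$$\tau(A,B)=\frac{a_1b_0}{4a_0b_1}+\frac{a_2b_1}{4a_1b_2}+\frac{a_0b_2}{a_1b_1}.$$
If $\tau(A,B)\le1$ and $\tau(B,A)\le1$, then $|\arg A(x)-\arg B(x)|\le\theta/2$ for $\theta\le2\pi/3$, where the arguments are continued from the value $0$ on the positive axis.
\end{lem}

\begin{proof}
The conditions $a_1^2>a_0a_2$ and $b_1^2>b_0b_2$ exclude zeros in the closed sector $0\le\theta\le2\pi/3$. So $h=\arg A-\arg B$ is a bounded harmonic function there. Let $\omega=e^{2\pi i/3}$ and $r\ge0$. Then
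$$A(r\omega)\overline{B(r\omega)}=c_0+c_1\omega+c_2\bar\omega=(c_0-c_1)(-\omega)+(c_0-c_2)(-\bar\omega),$$
where
$$c_0=a_0b_0+a_1b_1r^2+a_2b_2r^4,\qquad c_1=a_1b_0r+a_0b_2r^2+a_2b_1r^3,$$
and $c_2$ arises from $c_1$ by exchanging $A$ and $B$. Completing squares gives
$$a_0b_0-a_1b_0r\ge-\frac{a_1^2b_0}{4a_0}r^2,\qquad a_2b_2r^4-a_2b_1r^3\ge-\frac{a_2b_1^2}{4b_2}r^2 .$$
Hence $c_0-c_1\ge a_1b_1r^2(1-\tau(A,B))\ge0$, and likewise $c_0-c_2\ge0$. The numbers $-\omega$ and $-\bar\omega$ have arguments $\mp\pi/3$, and $h(0)=0$. By continuity, $|h|\le\pi/3$ on the ray $\theta=2\pi/3$. Thus the bounded harmonic functions $\pm h-\theta/2$ are nonpositive on both boundary rays. By the Phragm\'en--Lindel\"of principle, they are nonpositive in the sector.
\end{proof}

\begin{lem}\label{lem-left}
Let $\theta<2\pi/3$. Let $t\ge3$, or let $t=2$ and $|x|\le1$. Then the values of $\Phi_t$ on $[-1,0]$ are nonzero and lie in a sector of opening $\theta/2$.
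\end{lem}

\begin{proof}
Write $Q_t=1+bx+ex^2$ as in \eqref{eq-Q}, and put $s=1+y\in[0,1]$. By \eqref{eq-I} and \eqref{eq-Phi},
$$\Phi_t(y)/x=\big(1-ts^{t-1}(1-s)-s^t\big)P_0+ts^{t-1}(1-s)P_1+s^tP_2,$$
where $P_0=Q_t$ and
$$P_1=1+(b+1)x+(e-1)x^2,\qquad P_2=2+(b+t-2)x+(e-t+1)x^2 .$$
This is a convex combination, since the last two weights are terms of a binomial distribution. So it suffices to show that $P_0$, $P_1$ and $P_2$ are nonzero at $x$ and that their arguments differ by at most $\theta/2$.

For $t\ge3$ we apply Lemma \ref{lem-quad}. Its first hypothesis holds because $b^2\ge4e$. For $t=3$ the polynomials are $1+6x+5x^2$, $1+7x+4x^2$ and $2+7x+3x^2$. The largest of the six values $\tau(P_i,P_j)$ with $i\ne j$ is $\tau(P_0,P_2)=71/72$.

For $t\ge4$, the following quantities are largest at $t=4$, which gives
$$\frac{b+t-2}{b}\le\frac87,\qquad\frac{e}{e-t+1}\le\frac{17}{14},\qquad\frac{e}{b^2}\le\frac{17}{196}.$$
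Let $A$ and $B$ be two distinct polynomials among $P_0,P_1,P_2$. The middle term of $\tau(A,B)$ is at most $17/49$. If $B=P_2$, then $a_0=1$ and $a_1\le b_1$, so
$$\tau(A,B)\le\frac12+\frac{17}{49}+\frac{17}{196}<1.$$
Otherwise $b_0\le a_0\le2$, and
$$\tau(A,B)\le\frac27+\frac{17}{49}+\frac{17}{98}<1 .$$

Finally, let $t=2$ and $r=|x|\le1$. The three polynomials are $(1+x)^2$, $1+3x$ and $2(1+x)$. Their arguments are $2\beta$, $\alpha$ and $\beta$, where $0\le\beta\le\theta/2$ and $\beta\le\alpha\le\theta$. Moreover,
$$\im\big(e^{-i\theta/2}(1+3x)(1+\bar x)\big)=-(1-3r+3r^2)\sin\frac\theta2-r\sin\frac{3\theta}2<0 .$$
So $\alpha-\beta<\theta/2$, and all three arguments lie in $[\beta,\beta+\theta/2]$.
\end{proof}

The two intervals combine as follows.

\begin{prop}\label{prop-defect}
Let $t\ge2$ and $\theta<2\pi/3$. Then $\Phi_t$ does not vanish on $[-1,1]$, and a continuous argument $\psi$ of $\Phi_t$ satisfies
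$$-\frac\theta2\le\psi(y)-\psi(y')\le\frac{3\theta}2\qquad\mbox{for }y<y'.$$
\end{prop}

\begin{proof}
By \eqref{eq-Phi2}, the value of $\Phi_2(-y)$ at $x$ is $x^3$ times the complex conjugate of the value of $\Phi_2(y)$ at $1/\bar x$. The points $x$ and $1/\bar x$ have the same argument, so the assertions for them are equivalent. We may thus assume $|x|\le1$ when $t=2$.

Lemmas \ref{lem-right} and \ref{lem-left} show that $\Phi_t$ does not vanish. Since $\Phi_t(-1)=x\Phi_t(1)$, the number $\psi(-1)-\psi(1)-\theta$ is a multiple of $2\pi$. It varies continuously as $x$ is rotated to the positive axis, where $\Phi_t>0$ and the number is $0$. Hence $\psi(-1)=\psi(1)+\theta$.

On $[-1,0]$ the function $\psi$ varies by at most $\theta/2$, and on $[0,1]$ it is nonincreasing. This gives the lower bound, and also the upper bound when $y'\le0$. When $y'\ge0$, we have $\psi(y)\le\psi(-1)+\theta/2$ and $\psi(y')\ge\psi(1)$, which gives the upper bound again.
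\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sector}]
The polynomial $D_n^T$ has nonnegative coefficients and constant term $1$, so it suffices to consider $0<\theta<2\pi/3$. If $\{0,1\}\not\subseteq T$, we use Proposition \ref{prop-real}. If $T=\{0,1\}$, then $D_n^T=Q_n$ is real-rooted. Otherwise, let $t$ be the smallest element of $T\setminus\{0,1\}$. By \eqref{eq-cut} and \eqref{eq-KPhi},
$$D_n^T(x)=\frac{n!}{t!}\int_{-1}^1\Phi_t(y)\,G_{t+1}(y)\,dy .$$
By Lemma \ref{lem-ordered} and Proposition \ref{prop-defect}, the integrand is nonzero on $(-1,1)$, and any two values of its argument differ by at most $3\theta/2<\pi$. So $D_n^T(x)\ne0$ by \eqref{eq-cone}.

It follows that $D_n^T(x)$ is a positive constant times a product of factors $x+a$ with $a>0$ and $x^2+bx+c$ with $b>0$ and $b^2\ge c>0$. Each factor has positive, log-concave coefficients, and this property is preserved under products, see \cite{Stanley}. In types $A$ and $B$ the polynomial $W^T(x)$ is real-rooted by \cite{ADK}, so it has the same property. Multiplying over the irreducible components of $W$ gives log-concavity, and a positive log-concave sequence is unimodal.
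\end{proof}

\begin{rem}
We do not claim that $25$ is the smallest rank of a counterexample, or that the angle $2\pi/3$ is optimal. The exceptional groups are not considered here.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ADK} C.A. Athanasiadis, T. Douvropoulos and K. Kalampogia-Evangelinou, Two classes of posets with real-rooted chain polynomials, arXiv:2307.04839.

\bibitem{Bjorner} A. Bj\"orner, Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings, Adv. Math. 52 (1984), 173--212.

\bibitem{BB} A. Bj\"orner and F. Brenti, Combinatorics of Coxeter Groups, Graduate Texts in Mathematics 231, Springer, New York, 2005.

\bibitem{Branden} P. Br\"and\'en, Counterexamples to the Neggers--Stanley conjecture, Electron. Res. Announc. Amer. Math. Soc. 10 (2004), 155--158.

\bibitem{Brenti} F. Brenti, $q$-Eulerian polynomials arising from Coxeter groups, European J. Combin. 15 (1994), 417--441.

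\bibitem{EKP} R. Ehrenborg, S. Kitaev and P. Perry, A spectral approach to consecutive pattern-avoiding permutations, J. Comb. 2 (2011), 305--353.

\bibitem{ELR} R. Ehrenborg, M. Levin and M.A. Readdy, A probabilistic approach to the descent statistic, J. Combin. Theory Ser. A 98 (2002), 150--162.

\bibitem{Fisk} S. Fisk, Polynomials, roots, and interlacing, arXiv:math/0612833.

\bibitem{SV} C.D. Savage and M. Visontai, The $\mathbf{s}$-Eulerian polynomials have only real roots, Trans. Amer. Math. Soc. 367 (2015), 1441--1466.

\bibitem{Stanley} R.P. Stanley, Log-concave and unimodal sequences in algebra, combinatorics, and geometry, Ann. New York Acad. Sci. 576 (1989), 500--535.

\bibitem{YZ} A.L.B. Yang and P.B. Zhang, Mutual interlacing and Eulerian-like polynomials for Weyl groups, arXiv:1401.6273.

\end{thebibliography}

\end{document}
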